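\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\title[Small rigid sets in sphere complexes]{Small rigid sets for edge-preserving maps of sphere complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_{n,s}$ be a connect sum of $n$ copies of $S^1\times S^2$ with $s$ balls removed. For $n\ge3$, Bering and Leininger constructed a finite subcomplex of the sphere complex of $M_{n,0}$ on which every locally injective simplicial map agrees with a unique automorphism. Their subcomplex has exponentially many vertices. We construct one with at most $9n-6$ vertices, which is optimal up to a constant factor, and which is rigid for all graph homomorphisms, locally injective or not. We also exhaust the sphere complex of $M_{n,s}$ by finite sets that are rigid in this stronger sense whenever $2n+s\ge5$. No other sphere complex of positive dimension in this family has such an exhaustion.
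\end{abstract}

\maketitle

\section{Introduction}

With a few exceptions, the automorphisms of the curve complex of a surface come from homeomorphisms~\cite{Iv,Ko,Luo}. Two strengthenings of this theorem concern us here. The first shrinks the domain. Aramayona and Leininger found finite subcomplexes on which every locally injective simplicial map to the curve complex agrees with an automorphism~\cite{AL1}, and later exhausted the curve complex by such subcomplexes~\cite{AL2}. The second weakens the hypothesis on the map. A map is \emph{edge-preserving} if it sends adjacent vertices to adjacent vertices, that is, if it is a graph homomorphism of $1$-skeleta. Extending work of Shackleton~\cite{Sha}, Hern\'andez Hern\'andez proved that in genus at least $3$ an edge-preserving map from the whole curve complex to a curve complex of no greater dimension is induced by a homeomorphism~\cite{HH2}; see~\cite{HHH} for self-maps in the non-orientable case.

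Let $M_{n,s}$ be the connect sum of $S^3$ and $n$ copies of $S^1\times S^2$, with $s$ open balls removed. Its \emph{sphere complex} $\Sc(M_{n,s})$ has a vertex for each isotopy class of essential non-peripheral $2$-sphere, and its simplices record disjointness~\cite{Ha}. The \emph{complexity} of $M_{n,s}$ is
\[ \xi=\xi(M_{n,s})=3n+s-3. \]
Aramayona and Souto showed that $\Aut(\Sc(M_{n,0}))\cong\Out(F_n)$ for $n\ge3$~\cite{AS}. In the same range, Bering and Leininger constructed a subcomplex of $\Sc(M_{n,0})$ with $2^{2n-1}+n-1$ vertices that is \emph{strongly rigid}: each locally injective simplicial map from it to $\Sc(M_{n,0})$ extends to exactly one automorphism. They also obtained an exhaustion by finite strongly rigid sets~\cite{BL}. Hill, Kopreski, Rechkin, Shaji, and Udall adapted these constructions to $M_{n,s}$ with $2n+s\ge6$~\cite{HKRSU}.

We remove the hypothesis of local injectivity, and at the same time reduce the number of vertices from exponential to linear. Call a subcomplex $X\subseteq\Sc(M)$ \emph{strongly edge-rigid} if each edge-preserving map $X\to\Sc(M)$ extends to exactly one automorphism.

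\begin{theorem}\label{T:small}
If $2n+s\ge6$, then $\Sc(M_{n,s})$ contains a strongly edge-rigid subcomplex with at most $3\xi+3$ vertices. If $2n+s\ge10$, then $3\xi-1$ vertices suffice.
\end{theorem}

For $M_{n,0}$ the set has at most $9n-6$ vertices. For $M_{3,0}$ it has $18$, compared with $34$ in~\cite{BL}.

Our second theorem is an exhaustion. It includes $M_{1,3}$ and $M_{2,1}$, which lie outside the range of the exhaustion theorem of~\cite{HKRSU}. As in Shinkle's work on arc complexes~\cite{Shi}, the target is allowed to vary.

\begin{theorem}\label{T:exhaust}
Let $M=M_{n,s}$ with $2n+s\ge5$. Then $\Sc(M)$ is the union of a sequence of finite subcomplexes $X_0\subset X_1\subset\cdots$, each with one vertex more than its predecessor, that have the following property. If $M'=M_{n',s'}$ satisfies $\xi(M')\le\xi(M)$, then every edge-preserving map $X_j\to\Sc(M')$ extends to exactly one isomorphism $\Sc(M)\to\Sc(M')$, and this isomorphism is induced by a diffeomorphism $M\to M'$. If $2n+s\ge6$, then $X_0$ can be chosen with at most $3\xi+n+8$ vertices.
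\end{theorem}

(The sequence terminates when $n=0$, since $\Sc(M)$ is then finite.) The sphere complex analog of Hern\'andez Hern\'andez's theorem follows.

\begin{corollary}\label{C:global}
For $M$ and $M'$ as in Theorem~\ref{T:exhaust}, every edge-preserving map $\Sc(M)\to\Sc(M')$ is an isomorphism induced by a diffeomorphism. In particular, every graph endomorphism of the $1$-skeleton of $\Sc(M)$ is an automorphism.
\end{corollary}

Neither the order of growth in Theorem~\ref{T:small} nor the range in Theorem~\ref{T:exhaust} can be improved. We say \emph{rigid} and \emph{edge-rigid} when the extension to an automorphism is not required to be unique.

\begin{theorem}\label{T:sharp}
\leavevmode
\begin{enumerate}
\item If $2n+s\ge6$, then every nonempty rigid subcomplex of $\Sc(M_{n,s})$ has at least $\xi+1$ vertices.
\item If $2n+s\le4$ and $\Sc(M_{n,s})$ has an edge, then it has no nonempty finite edge-rigid subcomplex.
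\end{enumerate}
\end{theorem}

A locally injective simplicial map is edge-preserving, so edge-rigid sets are rigid. Thus, for $n\ge 3$ and in any of these senses, the smallest rigid set in $\Sc(M_{n,0})$ has between $3n-2$ and $9n-6$ vertices. We do not determine the best constant.

The new difficulty is that an edge-preserving map may identify two intersecting spheres, even when they have the same neighbors in a pants decomposition. The detection of intersections used in~\cite{AL1,BL} is therefore unavailable. In its place we use odd cycles and pairs of disjoint flips. In Section~\ref{S:small} we grow a rigid set in a punctured $3$-sphere from a pentagon, adding three spheres for each puncture. We then follow the plan of~\cite{BL}: cut $M$ to a punctured $3$-sphere, and record the regluing by their ``good pairs'' of spheres. In Section~\ref{S:exhaust} we enlarge the set by uniquely determined vertices, a method developed for surfaces in~\cite{AL2,HH1,HH2}. Uniqueness is proved in Section~\ref{S:strong}, and Theorem~\ref{T:sharp} in Section~\ref{S:sharp}.

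\begin{remark}
Some bound on $\xi(M')$ is needed. For $s\ge1$ the complex $\Sc(M_{n,s})$ is the link of a vertex of $\Sc(M_{n,s+1})$, so the bound cannot be raised by one. Moreover, $\Sc(M_{n,0})$ has finite chromatic number~\cite{BHOS}, so it has an edge-preserving map into a single simplex of $\Sc(M_{m,0})$ when $m$ is large.
\end{remark}

\section{Building blocks}

Throughout, $M=M_{n,s}$ and $M'=M_{n',s'}$, and we put $b=2n+s$. We only consider manifolds with $2n+s\ge3$, since the other sphere complexes have at most one vertex. A \emph{sphere} is a vertex of the sphere complex, or a representative of one. Two spheres are \emph{disjoint} if they are adjacent, and so in particular distinct. They \emph{cross} if they are distinct and not adjacent. A set of spheres is identified with the subcomplex it spans. We write $\sigma+a$ and $\sigma-a$ for the result of adding an element to, or deleting it from, a set $\sigma$.

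A \emph{sphere system} $\sigma$ is a possibly empty set of pairwise disjoint spheres. Its \emph{pieces} are the components of $M$ cut along $\sigma$. For a piece $L$ we regard $\partial L$ as the set of its boundary components. Each sphere of $\sigma$ gives two such components, called its \emph{sides}. The link $\lk(\sigma)$ consists of the spheres disjoint from all members of $\sigma$, and $\st(\sigma)=\sigma\cup\lk(\sigma)$.

We use the following standard facts, which rest on work of Laudenbach~\cite{La} and Hatcher~\cite{Ha}; see \cite[Section~2]{BL} and \cite[Section~2.1]{HKRSU}.

\begin{itemize}
\item[(F1)] A sphere system has disjoint representatives, unique up to isotopy. Its link is the join of the sphere complexes of its pieces, and the complexities of the pieces sum to $\xi-|\sigma|$. A maximal system, or \emph{pants decomposition}, has $\xi$ spheres and $b-2$ pieces, each a \emph{pair of pants} $M_{0,3}$.
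\item[(F2)] The spheres of $M_{0,k}$ correspond to the partitions of $\partial M_{0,k}$ into two parts of size at least $2$. Two spheres cross if and only if each part of one meets each part of the other. Every permutation of $\partial M_{0,k}$ is induced by a diffeomorphism.
\item[(F3)] Let $c$ belong to a pants decomposition $P$. The piece of $P-c$ containing $c$ is either $M_{1,1}$, whose only sphere is $c$, or $M_{0,4}$, which has three pairwise crossing spheres. In the second case the two spheres other than $c$ are the \emph{flips} of $c$ in $P$. Any two pants decompositions are related by finitely many replacements of a sphere by a flip.
\end{itemize}

Flips are called split spheres in~\cite{BL}. We name a sphere of $M_{0,k}$ by either of its parts. An edge-preserving map takes a sphere system to a sphere system of the same size. The first lemma is what prevents it from identifying a sphere with a flip.

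\begin{lemma}\label{L:two}
Let $z_1$ and $z_2$ be disjoint spheres.
\begin{enumerate}
\item Suppose $P_1,P_2$ are pants decompositions containing $c$, and $z_i\in\lk(P_i-c)$ for $i=1,2$. Then $z_i$ is a flip of $c$ in $P_i$ for $i=1,2$.
\item Suppose $\tau$ is a sphere system containing $c$, and $z_1,z_2\in\lk(\tau-c)$ both cross $c$. Then some side of $c$ lies on a piece of $\tau$ that is not a pair of pants.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), each $z_i$ is either $c$ or a flip of $c$. If one of them were $c$, the other would equal it or cross it. If (2) failed, $z_1$ and $z_2$ would lie in a single piece of $\tau-c$ of complexity one, and such a piece has no disjoint pair of spheres.
\end{proof}

As in the punctured sphere case of~\cite{AL1}, we describe certain spheres by the diagonals of a polygon.

\begin{notation}
For $k\ge5$, label $\partial M_{0,k}$ by $\Z/k=\{1,\dots,k\}$, and label the sides of a convex $k$-gon cyclically by the same set. Let \emph{corner} $i$ lie between sides $i$ and $i+1$. The diagonal from corner $i$ to corner $j$ stands for the sphere $[i+1,j]=\{i+1,\dots,j\}$. Such spheres cross exactly when the diagonals do, and triangulations are pants decompositions. The \emph{ear} $e_i=\{i,i+1\}$ is the diagonal cutting off corner $i$. The \emph{fan} at a corner is the set of diagonals ending there. Let $Z_k$ consist of all the ears and the fans at corners $0$ and $1$:
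\begin{align*}
Z_k={}&\{[1,j] : 2\le j\le k-2\}\cup\{[2,j] : 3\le j\le k-1\}\\
&\cup\{e_j : 3\le j\le k-2\}.
\end{align*}
Thus $|Z_k|=3k-10$, and $Z_5$ is the $5$-cycle formed by the ears of a pentagon.
\end{notation}

\begin{lemma}\label{L:bipartite}
The graph $\Sc(M_{1,2})$ is bipartite. Its separating spheres have valence $1$ and its non-separating spheres have valence $3$.
\end{lemma}

\begin{proof}
A separating sphere has pieces $M_{1,1}$ and $M_{0,3}$, and a non-separating sphere has the piece $M_{0,4}$. This gives the valences, and shows that cycles contain only non-separating spheres. Two disjoint non-separating spheres bound a pair of pants together with a boundary component. Their classes in $H_2(M_{1,2};\Z/2)$ therefore differ by the nonzero class common to the two boundary components. Hence every cycle has even length.
\end{proof}

\begin{lemma}\label{L:pentagon}
Let $\sigma$ be a sphere system in $M'$ with $|\sigma|+2\ge\xi(M')$. Every edge-preserving map $f\colon Z_5\to\lk(\sigma)$ is induced by a diffeomorphism from $M_{0,5}$ to a piece of $\sigma$.
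\end{lemma}

\begin{proof}
The link has an edge, so the complexities of the pieces sum to $2$. The link also has a closed walk of odd length. This excludes two pieces of complexity one, and by Lemma~\ref{L:bipartite} it excludes $M_{1,2}$. So $\lk(\sigma)=\Sc(L)$ for a piece $L\cong M_{0,5}$.

Regard each $f(e_i)$ as a $2$-element subset of $\partial L$. Since $f(e_i)\cap f(e_{i+2})=\emptyset$, an element of $\partial L$ lies in at most two of these five sets. By counting it lies in exactly two, and they are consecutive. The numbers $m_i=|f(e_{i-1})\cap f(e_i)|$ thus satisfy $m_i+m_{i+1}=2$ for all $i\in\Z/5$, which forces $m_i=1$. A diffeomorphism sending $i$ to the element of $f(e_{i-1})\cap f(e_i)$ induces $f$.
\end{proof}

To show that two spheres cross we use the universal cover. Let $\Omega$ be the set of ends and boundary components of $\widetilde M$. A lift of a sphere divides $\Omega$ into two nonempty parts, and this partition is unchanged by isotopy. Disjoint representatives have disjoint lifts. So if two spheres have lifts for which each part of one meets each part of the other, then the spheres cross.

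\begin{lemma}\label{L:ears}
Let $\tau$ be a sphere system with a piece $L=M_{0,k}$, $k\ge5$. Let $u\in\partial L$ be a side of $c\in\tau$, and let $c^*$ be a flip of $c$ in a pants decomposition $P\supseteq\tau$. The pair of pants of $P$ containing $u$ divides $\partial L-u$ into two nonempty sets $U_1,U_2$.
\begin{enumerate}
\item If a sphere of $L$ is disjoint from $c^*$, then its part not containing $u$ lies in $U_1$ or in $U_2$. In particular, $\{U_1,U_2\}$ is the same for every $P\supseteq\tau$ in which $c^*$ is a flip of $c$.
\item Suppose that $P$ restricts to a triangulation on $L$, and let $I$ be the set of $i$ for which $e_i$ crosses $c^*$. If $u\in e_i$ and $e_i\in P$, then $i-1,i+1\in I$. If $u$ lies in no ear of $P$, then $u-1,u\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
A lift of $L$ divides $\Omega$ into nonempty sets $\Omega_v$, one for each $v\in\partial L$. Consider the lift of $c^*$ contained in the two pairs of pants adjacent to the lift of $u$. It separates the sets $\Omega_v$ with $v\in U_1$ from those with $v\in U_2$, and it has points of $\Omega_u$ on both sides. So $c^*$ crosses every sphere of $L$ whose part not containing $u$ meets both $U_1$ and $U_2$. Each of the two sets defined by another choice of $P$ is a singleton or a part of a sphere disjoint from $c^*$, and hence lies in $U_1$ or $U_2$. This proves (1).

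In (2) we have $U_1=[u+1,w]$ and $U_2=[w+1,u-1]$ for some $w$. By (1), $w\in I$. The part of $e_u$ not containing $u$ is $[u+2,u-1]$, so $u\in I$ unless $w=u+1$, that is, unless $e_u\in P$. Likewise $u-1\in I$ unless $w=u-2$, that is, unless $e_{u-1}\in P$. The two exceptions are mutually exclusive, and (2) follows.
\end{proof}

A \emph{cut system} $Y$ is a system of $n$ spheres with a single piece $N_Y$. This piece is diffeomorphic to $M_{0,b}$.

\begin{lemma}\label{L:glue}
Let $Y$ be a cut system of $M$, let $f\colon Y\to\Sc(M')$ be edge-preserving, and let $h$ be a diffeomorphism from $N_Y$ to a piece of $f(Y)$. Suppose $h$ takes the sides of $A$ to the sides of $f(A)$ for all $A\in Y$. Then some diffeomorphism $M\to M'$ agrees with $f$ on $Y$ and with $h$ on $\Sc(N_Y)$.
\end{lemma}

\begin{proof}
All sides of $f(Y)$ lie on $h(N_Y)$, so this is the only piece. Orient $M$ and $M'$ so that $h$ preserves orientation. Any two orientation-reversing diffeomorphisms of $S^2$ are isotopic, so after an isotopy near the boundary $h$ is compatible with the gluings.
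\end{proof}

\section{The small rigid set}\label{S:small}

We first treat a punctured $3$-sphere, in a form that allows it to map into a larger manifold.

\begin{proposition}\label{P:planar}
Let $k\ge5$, and let $\sigma$ be a sphere system in $M'$ with $|\sigma|+k-3\ge\xi(M')$. Every edge-preserving map $f\colon Z_k\to\lk(\sigma)$ is induced by a diffeomorphism from $M_{0,k}$ to a piece of $\sigma$. All other pieces of $\sigma$ are then pairs of pants.
\end{proposition}

\begin{proof}
The last sentence follows from the rest by counting complexity. Lemma~\ref{L:pentagon} is the case $k=5$. Assume the result for $k$, and let $f\colon Z_{k+1}\to\lk(\sigma)$ satisfy the hypotheses for $k+1$. In $M_{0,k+1}$ put
\[ p=[1,k-1],\qquad q=[2,k],\qquad r=\{k-1,k\}. \]
The sphere $p$ cuts off a copy of $M_{0,k}$, in which we give the side of $p$ the label $k$. Then $Z_{k+1}=Z_k\cup\{p,q,r\}$. By induction, $f|_{Z_k}$ is induced by a diffeomorphism $h$ from $M_{0,k}$ to a piece $L$ of $\tau=\sigma+f(p)$, and the other pieces of $\tau$ are pairs of pants.

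Let $F_0,F_1\subset Z_k$ be the fans at corners $0$ and $1$. The sphere $r$ is a flip of $p$ in $F_0+p$, the sphere $q$ is a flip of $p$ in $F_1+p$, and $q$ and $r$ are disjoint. By Lemma~\ref{L:two}(1), $f(r)$ and $f(q)$ are flips of $f(p)$ in the pants decompositions $\tau\cup h(F_0)$ and $\tau\cup h(F_1)$, respectively. By Lemma~\ref{L:two}(2), $f(p)$ has a side on $L$.

Let $h(u)$ be any such side. The only ears of $M_{0,k}$ crossing $q$ are $e_{k-1}$ and $e_1$, so $f(q)$ is disjoint from the images of all the others. Since $k\ge5$, Lemma~\ref{L:ears}(2) gives $u\in e_k=\{k,1\}$. The only ears of $M_{0,k}$ crossing $r$ are $e_{k-2}$ and $e_k$, which in the same way gives $u\in e_{k-1}=\{k-1,k\}$. Hence $u=k$.

Thus one side of $f(p)$ is $h(k)$, and the other lies on a pair of pants. The union of $L$ and this pair of pants is a piece $L^+\cong M_{0,k+1}$ of $\sigma$. Choose a diffeomorphism $h^+\colon M_{0,k+1}\to L^+$ with $h^+(i)=h(i)$ for $1\le i\le k-1$. It induces $f$ on $Z_k+p$. The flip $f(r)$ is the image of $\{k-1,k\}$ or of $\{k-1,k+1\}$. After interchanging the images of $k$ and $k+1$ if necessary, $f(r)=h^+(r)$. The flip $f(q)$ is the image of $q$ or of $\{1,k\}$. The latter sphere crosses $r$, so $f(q)=h^+(q)$.
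\end{proof}

For the rest of this section assume $b\ge6$, and put $d=\lfloor b/2\rfloor\ge3$. Fix a cut system $Y$, and identify $N=N_Y$ with $M_{0,b}$ so that the sides of the $i$th sphere of $Y$ are $i$ and $i+d$. If $b\ge10$, let $Z=Z_b$. If $b\le9$, let $Z$ be the union of $Z_b$ and the fan at corner $2$; this adds the $b-5$ spheres $[3,j]$ with $5\le j\le b-1$.

Any two disjoint ears lie in a triangulation contained in $Z$. Indeed, they cut off non-adjacent corners, so one of the corners $0,1$ belongs to the remaining $(b-2)$-gon, and we may use the fan of that polygon at that corner.

Let $A\in Y$ have sides $x$ and $y=x+d$. The six boundary components $x$, $x\pm1$, $y$, $y\pm1$ are distinct. On $A$ draw three circles of latitude $\gamma_+,\gamma_0,\gamma_-$, in this order. On the side $x$, span $\gamma_\pm$ by a disk in $N$ which, together with the polar cap bounded by $\gamma_\pm$, encloses only the boundary component $x\pm1$. Do the same on the side $y$, enclosing $y\pm1$. Span $\gamma_0$ on the side $x$ by a disk parallel to that of $\gamma_+$, and on the side $y$ by a disk parallel to that of $\gamma_-$. The six disks can be chosen disjoint. They glue in pairs to three spheres $a_+,a_0,a_-$ in $M$. The spheres $a_+,a_-$ are a good pair in the sense of~\cite{BL}.

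The sphere $a_+$ lies in the copy of $M_{0,4}$ formed by the pairs of pants cut off by $e_x$ and $e_y$, and similarly for the other two. Thus
\begin{equation}\label{E:flips}
a_+,\ a_0,\ a_-\quad\text{are flips of $A$}
\end{equation}
in every pants decomposition that contains $Y$ and, respectively,
\[ \{e_x,e_y\},\qquad \{e_x,e_{y-1}\},\qquad \{e_{x-1},e_{y-1}\}. \]
By Lemma~\ref{L:ears}(2), $a_+$ crosses $e_{y-1}$ and $a_-$ crosses $e_x$. So the three spheres are distinct, and hence pairwise disjoint.

\begin{definition}
Let $X$ consist of $Y$, $Z$, and the spheres $a_+,a_-$ for all $A\in Y$. Let $\widehat X$ consist of $X$ and the spheres $a_0$ for all $A\in Y$.
\end{definition}

Since $\xi=n+b-3$, we have $3n+(3b-10)=3\xi-1$. Therefore
\begin{equation}\label{E:count}
|X|=\begin{cases}3\xi-1 & \text{if } b\ge10,\\ 3\xi+b-6 & \text{if } 6\le b\le9,\end{cases}
\qquad |\widehat X|=|X|+n.
\end{equation}

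\begin{lemma}\label{L:labels}
Suppose $\xi(M')\le\xi(M)$ and $f\colon X\to\Sc(M')$ is edge-preserving. Then $f|_Z$ is induced by a diffeomorphism $h$ from $N$ to a piece of $f(Y)$, and the other pieces are pairs of pants. If $A\in Y$ has sides $x,y$, and $h(u)$ is a side of $f(A)$, then $u\in\{x,y\}$.
\end{lemma}

\begin{proof}
Proposition~\ref{P:planar}, with $\sigma=f(Y)$, gives a diffeomorphism $h$ inducing $f$ on $Z_b$, and shows that $\lk(f(Y))=h(\Sc(N))$. If $b\le9$, we check by induction on $j\ge5$ that $f$ and $h$ agree on $[3,j]$. This sphere is a flip of $[2,j-1]$ in the triangulation
\[ \{[3,i] : 4\le i\le j-1\}\cup\{[2,i] : j-1\le i\le b-1\}, \]
on which $f$ and $h$ already agree. So $h^{-1}f([3,j])$ is one of $[2,j-1]$, $\{2,j\}$, and $[3,j]$. Only the last is disjoint from $e_{j-1}$, which completes the induction.

By \eqref{E:flips} and Lemma~\ref{L:two}(1), $f(a_+)$ is a flip of $f(A)$ in $f(Y)\cup h(T)$ for every triangulation $T\subset Z$ containing $e_x$ and $e_y$. We claim that $u\in e_x\cup e_y$.

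Suppose $b\ge10$. By \eqref{E:flips}, $a_+$ is disjoint from every ear other than $e_{x\pm1}$ and $e_{y\pm1}$. Hence $f(a_+)$ can cross $h(e_i)$ only for $i\in\{x-1,x+1,y-1,y+1\}$. The cyclic gaps between these four indices are $2$, $d-2$, $2$, and $b-d-2$, and the second and fourth are at least $3$. Lemma~\ref{L:ears}(2) now gives the claim.

Suppose $b\le9$, and let $\Pi$ be the polygon left after cutting off the corners $x$ and $y$. At most one of the corners $0,1,2$ is cut off, so two of them are adjacent corners of $\Pi$. Since $\Pi$ has at least four corners, its fans at two adjacent corners have no triangle in common. If $u\notin e_x\cup e_y$, then $u$ is a side of $\Pi$. The two fans then give two choices of $T$ with different triangles at $u$, contrary to Lemma~\ref{L:ears}(1). This proves the claim.

The same argument for $a_-$, with the corners $x-1$ and $y-1$, gives $u\in e_{x-1}\cup e_{y-1}$. Finally,
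\[ \{x,x+1,y,y+1\}\cap\{x-1,x,y-1,y\}=\{x,y\}.\qedhere \]
\end{proof}

\begin{proposition}\label{P:small}
Every edge-preserving map $X\to\Sc(M)$ is induced by a diffeomorphism. If $\xi(M')\le\xi(M)$, the same holds for every edge-preserving map $\widehat X\to\Sc(M')$.
\end{proposition}

\begin{proof}
Let $f$ be a map of either kind, and let $h$ be given by Lemma~\ref{L:labels}. Let $A\in Y$ have sides $x,y$. We show that $f(A)$ has sides $h(x),h(y)$.

If the target is $\Sc(M)$, then $h(N)$ accounts for all $b-2$ pairs of pants of $M$. It is therefore the only piece of $f(Y)$, and the assertion follows from Lemma~\ref{L:labels}.

Suppose instead that $f$ is defined on $\widehat X$. By Lemma~\ref{L:two}(1), the images of $a_+,a_0,a_-$ all cross $f(A)$. If $h(y)$ were not a side of $f(A)$, then by Lemma~\ref{L:labels} both sides of $f(A)$ would lie on pieces of $f(Y+e_x)$ that are pairs of pants. This contradicts Lemma~\ref{L:two}(2) for $f(a_+)$ and $f(a_0)$. In the same way, the system $f(Y+e_{y-1})$ and the spheres $f(a_0),f(a_-)$ show that $h(x)$ is a side of $f(A)$.

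By Lemma~\ref{L:glue} we may now assume that $M'=M$ and that $f$ is the identity on $Y\cup Z$. Each of $a_+,a_0,a_-$ in the domain of $f$ is sent to itself or to the other flip in \eqref{E:flips}, which we mark with a prime. We exclude the primed spheres by the argument of \cite[Lemma~12]{BL}, carried out in the universal cover.

A lift of $A$ meets one lift of $N$ along its side $x$, and another along its side $y$. These divide $\Omega$ into six nonempty sets. In the first lift, $\alpha_\pm$ corresponds to the boundary component $x\pm1$, and $\alpha_0$ to all components other than $x$ and $x\pm1$. Define $\beta_\pm,\beta_0$ in the same way in the second lift, using $y$. Our spheres have lifts with the following parts:
\begin{align*}
a_+&: \alpha_+\cup\beta_+, & a_+'&: \alpha_+\cup\beta_-\cup\beta_0,\\
a_-&: \alpha_-\cup\beta_-, & a_-'&: \alpha_-\cup\beta_+\cup\beta_0,\\
a_0&: \alpha_+\cup\beta_+\cup\beta_0, & a_0'&: \alpha_+\cup\beta_-.
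\end{align*}
We read off that $a_+'$ crosses both $a_-$ and $a_-'$, so $f(a_+)=a_+$. Also $a_-'$ and $a_0'$ both cross $a_+$. So $f(a_-)=a_-$, and $f(a_0)=a_0$ when $a_0$ is in the domain.
\end{proof}

\section{Exhaustion by edge-rigid sets}\label{S:exhaust}

In this section and the next, $b\ge5$.

\begin{definition}[cf.~\cite{AL2,HH1}]
A set $K$ of spheres \emph{determines} a sphere $v$ if, for some finite $K_0\subseteq K$, $v$ is the only sphere disjoint from every member of $K_0$. The set $K$ is \emph{closed} if it contains every sphere that it determines.
\end{definition}

Suppose $K$ determines $v$. An edge-preserving map on $K+v$ that agrees with an isomorphism on $K$ must agree with it at $v$, as observed in~\cite{HH2}. In particular, the fixed vertices of an edge-preserving self-map of $\Sc(M)$ form a closed set. We will find a finite set that lies in no proper closed set.

We shall use twice that the nonempty proper subsets of a set with at least three elements are connected under adding or deleting one element at a time.

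\begin{lemma}\label{L:expand}
Let $\sigma$ be a sphere system with one piece $L\cong M_{0,k}$, $k\ge5$, and with all other pieces pairs of pants. Let $A$ be a sphere of $L$. If a closed set $K$ contains $\st(\sigma+A)$ and some sphere of $L$ that crosses $A$, then $K$ contains $\st(\sigma)$.
\end{lemma}

\begin{proof}
Let $A$ have parts $U,V$, with $|V|\ge3$. The spheres of $L$ crossing $A$ are the sets $S\cup T$, where $S\subset U$ and $T\subset V$ are nonempty proper subsets. Suppose that $z=S\cup T$ lies in $K$, and that $z'=S'\cup T'$ is another such set, obtained by adding or deleting one element.

Choose a pants decomposition $P\supseteq\sigma+A$ containing those of the sets $S'$, $U\setminus S'$, $T'$, $V\setminus T'$ that have at least two elements. Then $P\subseteq K$, and $\lk(P-A)$ consists of $A$, $z'$, and $z''=S'\cup(V\setminus T')$. The sphere $z$ is disjoint from $z'$ and crosses $A$. It also crosses $z''$, because the sets
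\[ S\cap S',\qquad T\cap T',\qquad U\setminus(S\cup S'),\qquad V\setminus(T\cup T') \]
are all nonempty. So $P-A+z$ determines $z'$, and $z'\in K$.

These steps reach every sphere of $L$ that crosses $A$. (If $|U|=2$, every such sphere has a part meeting $U$ in the given singleton $S$, so only $T$ needs to change.)
\end{proof}

Let $Z_k^+$ consist of $Z_k$ and all subsets of $[1,4]$ with two or three elements. It has five more spheres than $Z_k$.

\begin{lemma}\label{L:star}
\leavevmode
\begin{enumerate}
\item Let $Y$ be a cut system, with $N_Y$ identified with $M_{0,b}$. A closed set containing $Y\cup Z_b^+$ contains $\st(Y)$.
\item An edge-preserving map $Z_k^+\to\Sc(M_{0,k})$ that is the identity on $Z_k$ is the identity.
\item Proposition~\ref{P:planar} holds with $\Sc(M_{0,k})$ in place of $Z_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $5\le j\le b$ put $\sigma_j=Y\cup\{[1,i] : j-1\le i\le b-2\}$. Its pieces are a copy of $M_{0,j}$ and pairs of pants. We have $\st(\sigma_5)\subseteq Y\cup Z_b^+$ and $\sigma_b=Y$. For $j<b$ we have $\sigma_j=\sigma_{j+1}+[1,j-1]$, and the ear $e_{j-1}\in\lk(\sigma_{j+1})$ crosses $[1,j-1]$. So (1) follows from Lemma~\ref{L:expand} by induction on $j$.

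For (2), take $M=M_{0,k}$ and $Y=\emptyset$. The map fixes $\sigma_5$, so it sends the Petersen graph $\lk(\sigma_5)=\Sc(M_{0,5})$ to itself. Any two vertices of this graph lie on a $5$-cycle, so by Lemma~\ref{L:pentagon} the map is injective on it. Each of its vertices outside $Z_5$ is the only neighbor outside $Z_5$ of some vertex of $Z_5$, and is therefore fixed.

For (3), let $h$ induce $f$ on $Z_k$. Then $h^{-1}f$ is an edge-preserving self-map of $\Sc(M_{0,k})$. Its fixed set is closed, and contains $Z_k^+$ by (2). By (1) it is the identity.
\end{proof}

We next move between cut systems. Let $Y$ be a cut system, let $A\in Y$ have sides $A_+,A_-$, and let $B$ be a sphere of $N_Y$. Then $Y'=Y-A+B$ is a cut system exactly when $B$ separates $A_+$ from $A_-$. We call $Y'$ an \emph{exchange of $Y$ at $A$}. It is \emph{elementary} if $B=\{A_+,c\}$ or $B=\{A_-,c\}$ for some $c\in\partial N_Y\setminus\{A_+,A_-\}$. Equivalently, the two pieces of $Y\cup Y'$ are a pair of pants and a copy of $M_{0,b-1}$. Both relations are symmetric in $Y$ and $Y'$.

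\begin{lemma}\label{L:connected}
Every sphere lies in the star of a cut system, and any two cut systems are joined by a sequence of elementary exchanges.
\end{lemma}

\begin{proof}
The cut systems in a pants decomposition are the complements of the spanning trees of its dual graph. This proves the first statement. Any two spanning trees are related by swapping one edge at a time, so the cut systems in one pants decomposition are joined by exchanges. A sphere that has a flip is not a loop of the dual graph, and so lies in a spanning tree. Hence two pants decompositions related by a flip share a cut system. By (F3), any two cut systems are joined by exchanges.

Finally, suppose $B=\{A_+,c_1,\dots,c_m\}$ defines an exchange at $A$. Put $B_0=A$ and $B_i=\{A_+,c_1,\dots,c_i\}$. Since $B_{i-1}$, $B_i$, and $c_i$ bound a pair of pants, the systems $Y-A+B_i$ form a sequence of elementary exchanges.
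\end{proof}

\begin{proposition}\label{P:closed}
Let $K$ be a closed set. Suppose that $K$ contains the star of a cut system $Y_0$ and, for each $A\in Y_0$, the star of some exchange of $Y_0$ at $A$. Then $K$ contains every sphere.
\end{proposition}

\begin{proof}
Call a cut system \emph{filled} if its star lies in $K$.

\emph{Step 1. Let $Y'$ be an exchange of $Y$ at $A$. Suppose that $Y$ and $Y^*$ are filled, that $A\notin Y^*$, and that $Y\cup Y'\cup Y^*$ is a sphere system. Then $Y'$ is filled.}

Extend the union to a pants decomposition. Since $A$ is a sphere of the punctured $3$-sphere $N_{Y^*}$, it has a flip in this decomposition. The flip lies in $\st(Y^*)\subseteq K$, and it is a sphere of $N_{Y'}$ crossing $A$. Also $\st(Y'+A)\subseteq\st(Y)\subseteq K$. Now apply Lemma~\ref{L:expand} with $\sigma=Y'$.

\emph{Step 2. If $Y$ and one exchange of $Y$ at $A$ are filled, then so is every exchange of $Y$ at $A$.}

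These exchanges are given by the spheres $\{A_+\}\cup S$, where $S$ is a nonempty proper subset of $\partial N_Y\setminus\{A_+,A_-\}$. That set has $b-2\ge3$ elements. Adding or deleting one element of $S$ gives a disjoint sphere. So Step~1 applies repeatedly, with the previous exchange as $Y^*$.

\emph{Step 3. If $Y$ and all its exchanges are filled, and $Y'$ is an elementary exchange of $Y$, then all exchanges of $Y'$ are filled.}

Write $Y'=Y-A+B$ with $B=\{A_+,c\}$. By Step~2 it suffices to find one filled exchange of $Y'$ at each of its spheres. At $B$ we have $Y$. Let $C\in Y-A$, and name its sides so that $c\ne C_+$. Since $b\ge5$, we can choose
\[ c'\in\partial N_Y\setminus\{A_+,c,C_+,C_-\},\qquad\text{with $c'\ne A_-$ if $c=C_-$.} \]
The sphere $D=\{C_+,c'\}$ is disjoint from $B$, and the exchange $Y^*=Y-C+D$ is filled.

The system $Y+B+D$ has three pieces: the pairs of pants $Q_B,Q_D$ cut off by $B,D$, and a third piece $R$. The sphere $A$ joins $Q_B$ to $R$, unless $c'=A_-$, when it joins $Q_B$ to $Q_D$. The sphere $C$ joins $Q_D$ to $R$, unless $c=C_-$, when it joins $Q_D$ to $Q_B$. The two exceptions do not occur together, so regluing along $A$ and $C$ connects the three pieces. Thus $Y'-C+D$ is a cut system. It is an exchange of $Y'$ at $C$, and $C\notin Y^*$, so it is filled by Step~1.

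By Step~2, $Y_0$ and all its exchanges are filled. Step~3 and Lemma~\ref{L:connected} finish the proof.
\end{proof}

When $b=5$ the good pairs of Section~\ref{S:small} are not available. For this case we use a larger starting set, provided by the next two lemmas. Let $W(Y)$ be the union of the stars of $Y$ and of all its elementary exchanges. This set is finite.

\begin{lemma}\label{L:W}
If $\xi(M')\le\xi(M)$, then every edge-preserving map $f\colon W(Y)\to\Sc(M')$ agrees on $\st(Y)$ with a diffeomorphism $M\to M'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:star}(3), $f$ is induced on $\Sc(N_Y)$ by a diffeomorphism $h$ to a piece of $f(Y)$, and the other pieces are pairs of pants. Fix $A\in Y$, and let $E$ be the set of $u\in\partial N_Y$ for which $h(u)$ is a side of $f(A)$. By Lemma~\ref{L:glue} it suffices to show that $E=\{A_+,A_-\}$.

Let $Y'=Y-A+B$ be an elementary exchange, with $B=\{A_\epsilon,c\}$. Exactly one piece $L$ of $f(Y+B)$ is not a pair of pants. Its boundary consists of a side of $f(B)$ and the components $h(u)$ with $u\ne A_\epsilon,c$. Now apply Lemma~\ref{L:star}(3) to $Y'$. It shows that $f(A)$ cuts a piece of $f(Y')$ into a pair of pants and a copy of $M_{0,b-1}$, and the latter must be $L$. So exactly one side of $f(A)$ lies on $L$. That is,
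\[ |E\setminus\{A_\epsilon,c\}|=1\qquad\text{for both signs $\epsilon$ and all $c\ne A_+,A_-$.} \]
It follows that $E$ contains either all or none of the $b-2\ge3$ components $c$. Since $|E|\le2$, it contains none. The same equation then gives $E=\{A_+,A_-\}$.
\end{proof}

\begin{lemma}\label{L:trivial}
Let $Y$ be a cut system and $g$ a diffeomorphism of $M$. Suppose that $g$ fixes $\st(Y)$ pointwise, or that it fixes $\st(Y\cup Y')$ pointwise for some elementary exchange $Y'$. Then $g$ acts trivially on $\Sc(M)$.
\end{lemma}

\begin{proof}
Suppose $g$ fixes $\st(Y\cup Y')$ pointwise, where $Y'=Y-A+B$. After an isotopy, $g$ preserves each sphere of $Y\cup Y'$. It then preserves both pieces, a pair of pants $Q$ and a copy $L$ of $M_{0,b-1}$. Each of $A,B$ has one side on $Q$ and one on $L$, so these four sides are fixed. Hence $g$ fixes every element of $\partial Q$. Let $u$ be the side of $A$ on $L$. For each $v\in\partial L-u$ the sphere $\{u,v\}$ of $L$ is fixed, so $v$ is fixed. Thus $g$ acts trivially on $\partial N_Y$ and $\partial N_{Y'}$, and by (F2) it fixes $\st(Y)$ and $\st(Y')$ pointwise.

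The star of a cut system contains the star of its union with any elementary exchange. So the lemma follows from the preceding paragraph and Lemma~\ref{L:connected}.
\end{proof}

\begin{proposition}\label{P:seed}
There are finite sets of spheres $V\subseteq V'$ such that
\begin{enumerate}
\item no proper closed set contains $V$;
\item if $\xi(M')\le\xi(M)$, then every edge-preserving map $V'\to\Sc(M')$ agrees on $V$ with a diffeomorphism $M\to M'$.
\end{enumerate}
If $b\ge6$, we may take $V=V'$ with at most $3\xi+n+8$ elements.
\end{proposition}

\begin{proof}
Suppose $b\ge6$, and let $V=V'=\widehat X\cup Z_b^+$. The bound follows from \eqref{E:count}. Property (2) follows from Proposition~\ref{P:small} and Lemma~\ref{L:star}(2). A closed set $K\supseteq V$ contains $\st(Y)$ by Lemma~\ref{L:star}(1). If $A\in Y$ has sides $x,y$, then $Y'=Y-A+e_x$ is an exchange at $A$, and $a_+\in K$ is a sphere of $N_{Y'}$ crossing $A$. So $\st(Y')\subseteq K$ by Lemma~\ref{L:expand}, and Proposition~\ref{P:closed} gives (1).

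Suppose $b=5$. Fix a cut system $Y$, and let $V=W(Y)$. Proposition~\ref{P:closed} gives (1). Let $V'$ be the union of $V$ and the sets $W(Y')$ for all elementary exchanges $Y'$ of $Y$. By Lemma~\ref{L:W}, an edge-preserving map $f\colon V'\to\Sc(M')$ agrees with a diffeomorphism $h_Y$ on $\st(Y)$, and with a diffeomorphism $h_{Y'}$ on each $\st(Y')$. The composition $h_Y^{-1}h_{Y'}$ fixes $\st(Y\cup Y')$ pointwise, so it acts trivially by Lemma~\ref{L:trivial}. Hence $f$ agrees with $h_Y$ on all of $V$.
\end{proof}

\section{From diffeomorphisms to unique automorphisms}\label{S:strong}

We now assemble the exhaustion, and use it to obtain the uniqueness in Theorem~\ref{T:small}.

\begin{proof}[Proof of Theorem~\ref{T:exhaust}]
Take $V\subseteq V'$ from Proposition~\ref{P:seed}, and number the countably many spheres of $M$. Put $V_0=V$. If $V_i$ is not the set of all spheres, then it is not closed. Form $V_{i+1}$ by adding the lowest-numbered sphere outside $V_i$ that $V_i$ determines. A sphere determined by $\bigcup_iV_i$ is determined by some $V_i$, and after that stage only finitely many spheres can be added before it. So the union is closed, and therefore contains every sphere.

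Let $i_0$ be the least index with $V'\subseteq V_{i_0}$, and put $X_j=V_{i_0+j}$. When $b\ge6$ we have $X_0=V$, which gives the bound on its size. An edge-preserving map $f\colon X_j\to\Sc(M')$ agrees on $V$ with a diffeomorphism. Each further vertex of $X_j$ is determined by the earlier ones, so the agreement extends to $X_j$. Two isomorphisms extending $f$ agree on a closed set containing $V$, and so are equal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:global}]
The map agrees on each $X_j$ with an isomorphism induced by a diffeomorphism. These isomorphisms agree on $X_0$, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:small}]
By \eqref{E:count} and Proposition~\ref{P:small}, it remains to show that an automorphism fixing $X$ pointwise is the identity. By Corollary~\ref{C:global} it is induced by a diffeomorphism $g$, which we may assume preserves the spheres of $Y$. The resulting permutation of $\partial N$ preserves every $2$-element set $e_i$, and so is trivial. Hence $g$ fixes $\st(Y)$ pointwise, and Lemma~\ref{L:trivial} applies.
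\end{proof}

\section{No rigid sets of small size or low complexity}\label{S:sharp}

Both negative results come from mapping a subcomplex into a single simplex.

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
For (1), suppose that $X$ is rigid and has at most $\xi$ vertices, and fix a vertex $v\in X$. Given any sphere $w$, choose a pants decomposition $P$ containing $w$, and inject the vertices of $X$ into $P$ with $v\mapsto w$. This defines an injective simplicial map, so some automorphism takes $v$ to $w$. By Corollary~\ref{C:global}, the diffeomorphisms of $M$ then act transitively on spheres. This is false. If $n\ge1$ there are both separating and non-separating spheres, and if $n=0$ there are spheres whose smaller parts have sizes $2$ and $3$.

In (2) the manifold is $M_{1,2}$ or $M_{2,0}$. The complex $\Sc(M_{2,0})$ has no nonempty finite rigid subcomplex by \cite[Theorem~3]{BL}, and so has no edge-rigid one. Let $X$ be a nonempty subcomplex of $\Sc(M_{1,2})$, and let $v$ be a vertex of $X$. By Lemma~\ref{L:bipartite}, $X$ is bipartite, and some sphere $w$ has a valence in $\Sc(M_{1,2})$ different from that of $v$. There is an edge-preserving map from $X$ into an edge at $w$ that takes $v$ to $w$. It does not extend to an automorphism.
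\end{proof}

\end{document}
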